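# Creation operators for the Koornwinder polynomials and the $BC_n$ Calogero–Sutherland model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Rodrigues formula of Lapointe and Vinet for the Jack polynomials is extended to the six-parameter Koornwinder polynomials. Their integral form is obtained by applying to the constant 1 one explicit $q$-difference operator for each column of the partition. It follows that its coefficients are integer polynomials in the six parameters, and that the excited states of the $BC_n$ Calogero–Sutherland model have a closed expression in Dunkl operators. For an arbitrary root system, one auxiliary parameter is shown to be necessary and sufficient for raising operators to exist.

## 1. Introduction

The Calogero–Sutherland (CS) model has a solvable version for every root system. In type $A$ its excited states are described by Jack polynomials, which Lapointe and Vinet [1] produced from the constant 1 with a string of creation operators. Their formula was carried over to the Macdonald polynomials [2, 3], where it proves the integrality of the coefficients. The question of other root systems was raised in [1]. Kirillov and Noumi [3, Remark 5.3] asked in particular for raising and lowering operators for the Koornwinder polynomials [4], which contain the Macdonald polynomials of all classical types.

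Partial answers are known. Koornwinder [5] treated certain one-row Jacobi polynomials of type $BC_2$, and Sahi [6] the case of one variable. Rains [7] found a difference operator that adds a column of the full length $n$, and reached the other partitions through integral operators that change the number of variables. The Hecke algebra recursions [8, 9] create nonsymmetric polynomials, which have to be symmetrized afterwards. As for denominators, Rains [10, §5] proved that only binomials $1-q^it^j$ can remain once the factors containing $abcd$ are cleared.

We shall give creation operators for columns of every length, in any number of variables and for all six parameters. They lead to an explicit common denominator, with two factors for each box of the partition. Section 2 collects the known results that we use. The operator solution is stated in section 3, along with what holds for general root systems, and is proved in section 4. Section 5 indicates what remains open.

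## 2. Spectrum and eigenstates

Let $W$ be the group that permutes and inverts $x_1,\dots,x_n$. "Polynomial" will mean $W$-invariant Laurent polynomial, and $m_\lambda$ denotes an orbit sum. Partitions have at most $n$ parts, $\lambda'$ is the conjugate of $\lambda$, and $\ell(\lambda)=\lambda_1'$. We write $\mu\le\lambda$ if $\mu_1+\dots+\mu_i\le\lambda_1+\dots+\lambda_i$ for all $i$. The sign $\doteq$ means equality up to a nonzero constant. We set
$$\langle x;y\rangle=x+x^{-1}-y-y^{-1},\qquad v(x)=\frac{1-tx}{1-x}.$$
A sign $\pm$ inside a $q$-Pochhammer symbol stands for the product over both choices.

### 2.1 Hamiltonian and excited states

Give the positive roots $\varepsilon_i$, $2\varepsilon_i$, $\varepsilon_i\pm\varepsilon_j$ of $BC_n$ the couplings $k_\alpha=k_1,k_2,\beta$, and let $x_j=e^{i\theta_j}$. The Hamiltonian is
$$H=-\sum_j\frac{\partial^2}{\partial\theta_j^2}+\sum_{\alpha>0}\frac{k_\alpha(k_\alpha+2k_{2\alpha}-1)|\alpha|^2}{4\sin^2(\alpha\cdot\theta/2)}.$$
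Its eigenfunctions are $\psi_0P_\lambda$, where $\psi_0=\prod_{\alpha>0}|\sin(\alpha\cdot\theta/2)|^{k_\alpha}$ and $P_\lambda$ is the monic Heckman–Opdam Jacobi polynomial. Put $\rho_i=k_1/2+k_2+(n-i)\beta$. The Dunkl–Cherednik operators
$$\xi_i=x_i\frac{\partial}{\partial x_i}+\sum_{\alpha>0}k_\alpha\alpha_i\frac{1}{1-x^{-\alpha}}(1-s_\alpha)-\rho_i$$
commute, and $f(\xi)P_\lambda=f(\lambda+\rho)P_\lambda$ for every symmetric polynomial $f$ in the squares [11].

### 2.2 Koornwinder polynomials

The polynomials $K_\lambda=m_\lambda+\sum_{\mu<\lambda}u_{\lambda\mu}m_\mu$ are orthogonal on the unit torus for the weight
$$\Delta=\prod_i\frac{(x_i^{\pm2};q)_\infty}{(ax_i^{\pm1},bx_i^{\pm1},cx_i^{\pm1},dx_i^{\pm1};q)_\infty}\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1};q)_\infty}{(tx_i^{\pm1}x_j^{\pm1};q)_\infty}.$$
The $u_{\lambda\mu}$ are rational in $q,t,a,b,c,d$ [4]. By the Gram–Schmidt process they are continuous on $[0,1)^6$. Parameters are generic unless we say otherwise.

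Define the integral form $J_\lambda=c_\lambda K_\lambda$ by
$$c_\lambda=\prod_{(i,j)\in\lambda}\bigl(1-q^{\lambda_i-j}t^{\lambda_j'-i+1}\bigr)\bigl(1-abcd\,q^{\lambda_i+j-2}t^{2n-\lambda_j'-i}\bigr).\tag{2.1}$$
With
$$C(\tau)=\frac{(1-t\tau)(1-ab\tau)(1-ac\tau)(1-ad\tau)}{a\tau},$$
the evaluation formula [12, 13] (see also [7, §4]) reads
$$J_\lambda(at^{n-1},\dots,at,a)=\prod_{(i,j)\in\lambda}q^{j-1}C(q^{j-1}t^{n-i}).\tag{2.2}$$
One has $K_\lambda\to P_\lambda$ as $q\to1$ [14] along
$$t=q^\beta,\quad(a,b,c,d)=(q^{g_0},-q^{g_1},q^{g_2},-q^{g_3}),\tag{2.3}$$
where $g_0+g_2=k_1+k_2+\frac12$ and $g_1+g_3=k_2+\frac12$.

### 2.3 Difference operators

Let $T_i$ be the shift $x_i\to qx_i$. For $I\subset\{1,\dots,n\}$ and signs $\epsilon_i$, $i\in I$, write $y_i=x_i^{\epsilon_i}$, and $T^{\epsilon J}=\prod_{j\in J}T_j^{\epsilon_j}$ for $J\subset I$. Set
$$\delta_{I,\epsilon}=\sum_{J\sqcup L=I}(-1)^{|L|}\prod_{j<j'\in J}v(qy_jy_{j'})\prod_{l<l'\in L}v\Bigl(\frac1{qy_ly_{l'}}\Bigr)\prod_{j\in J,\,l\in L}v(y_j/y_l)\;T^{\epsilon J}.$$
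For a Laurent polynomial $p$ in one variable, set
$$\mathcal D_I[p]=\sum_\epsilon\prod_{i\in I}\frac{p(y_i)}{(1-y_i^2)(1-qy_i^2)}\prod_{i<j\in I}v(y_iy_j)\prod_{i\in I,\,k\notin I}v(y_ix_k)v(y_i/x_k)\;\delta_{I,\epsilon},$$
with $\mathcal D_\varnothing[p]=1$.

Take $p_0(y)=(1-ay)(1-by)(1-cy)(1-dy)$. Up to constants, the sums $\sum_{|I|=k}\mathcal D_I[p_0]$ are the commuting operators of van Diejen [14], [12, §3]. His eigenvalue equations, gathered in the generating function
$$\mathcal E(z)=\sum_I\ \prod_{s=0}^{n-|I|-1}(1-abcd\,zt^s/q)(1-t^s/z)\ \mathcal D_I[p_0],\tag{2.4}$$
state that
$$\mathcal E(z)K_\lambda=\prod_{i=1}^nq^{-\lambda_i}\bigl(1-abcd\,zq^{\lambda_i-1}t^{n-i}\bigr)\bigl(1-q^{\lambda_i}t^{n-i}/z\bigr)\,K_\lambda.\tag{2.5}$$

We also need the operator
$$D^-=\sum_{\epsilon\in\{\pm1\}^n}\prod_i\frac{y_i}{1-y_i^2}\prod_{i<j}v(y_iy_j)\prod_iT_i^{\epsilon_i/2},$$
and the operator $D^+$ obtained by changing the numerators $y_i$ to $p_0(y_i)/y_i$. Let $K^\sharp_\lambda$ have the parameters $q^{1/2}a,\dots,q^{1/2}d$. Then [7, §2]
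$$D^+K^\sharp_\lambda\doteq K_{\lambda+1^n},\qquad D^-K_{\lambda+1^n}\doteq K_\lambda^\sharp,\qquad D^-K_\lambda=0\ \text{ if }\lambda_n=0.\tag{2.6}$$

### 2.4 Interpolation polynomials

Okounkov's polynomials $P^*_\mu(x;\sigma)$ equal $m_\mu$ plus lower terms. Apart from monomials, their denominators contain only binomials $1-q^it^j$ with $i,j\ge0$. They have the following properties [15], [10, §§3, 5].

- **(I1)** For each $\lambda$, the $K_\mu$ with $\mu\subset\lambda$ and the $P^*_\mu(x;a)$ with $\mu\subset\lambda$ span the same space.
- **(I2)** $P^*_{\mu+h^n}(x;\sigma)=P^*_\mu(x;q^h\sigma)\prod_i\prod_{s=0}^{h-1}\langle x_i;q^s\sigma\rangle$.
- **(I3)** As a function of any $k$ of its variables, $P^*_\mu$ is a combination of the $k$-variable $P^*_\nu$ with $\nu\subset\mu$.
- **(I4)** $D^-P^*_\mu=0$ if $\mu_n=0$.

In $k$ variables, define $e_l(x;\sigma)$, as in [16], by
$$\prod_{i=1}^k\langle x_i;y\rangle=\sum_{l=0}^ke_l(x;\sigma)\prod_{s=0}^{k-l-1}\langle\sigma t^s;y\rangle.$$
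Thus $e_l$ is $m_{1^l}$ plus lower terms, and its coefficients lie in $\mathbb Z[\sigma^{\pm1},t^{\pm1}]$. Putting $x_k=\sigma$ turns $e_k$ into $0$, and $e_l$ into $e_l(x_1,\dots,x_{k-1};t\sigma)$ for $l<k$.

By the Pieri rule [12, 13], $e_l(x;a)K_\mu$ involves only those $K_\nu$ for which $\nu-\mu$ has entries in $\{0,\pm1\}$, at most $l$ of them nonzero. If exactly $l$ are nonzero, $K_\nu$ does occur.

### 2.5 Arbitrary root systems

Let $M_\lambda$ be the Macdonald polynomials of an irreducible root system, the Koornwinder case included, with $0<q<1$ and generic positive couplings [17, Ch. 5]. In this setting $W$ denotes the Weyl group and $w_0$ its longest element. The $M_\lambda$ are orthogonal and triangular on the orbit sums. They are indexed by the dominant elements of a lattice $\Pi$, and we regard them as functions through $e^\lambda(s)=q^{\lambda\cdot s}$.

There is a dual family $\hat M_\mu$, with lattice $\hat\Pi$, and there are regular dominant vectors $\varrho,\hat\varrho$, linear in the couplings. If we normalize by $M_\lambda(\hat\varrho)=\hat M_\mu(\varrho)=1$, then
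$$M_\lambda(\mu+\hat\varrho)=\hat M_\mu(\lambda+\varrho).\tag{2.7}$$
Here a difference operator is a finite sum of translations by elements of $\hat\Pi$, with rational coefficients. For each invariant combination $f$ of the $e^\eta$, $\eta\in\hat\Pi$, there is a difference operator $D_f$ with $D_fM_\lambda=f(\lambda+\varrho)M_\lambda$.

## 3. Operator solution

### 3.1 Creation operators

For $1\le m\le n$ and a parameter $\tau$, let
$$p_\tau(y)=(y^{-1}-t/a)(1-a\tau y)(1-qa\tau y)(1-by)(1-cy)(1-dy),$$
$$A_i=(1-t^{m+1-i})(1-abcd\,\tau^2t^{2n-m-i}),\qquad C_i=C(\tau t^{n-i}).$$
The operator that creates a column of length $m$ is
$$B_m^+(\tau)=\tau^m\sum_{|I|+l\le m}\ \prod_{i=|I|+1}^{|I|+l}A_i\prod_{i=|I|+l+1}^{m}C_i\ \ e_l(x_{I^c};a\tau)\,\mathcal D_I[p_\tau].\tag{3.1}$$
The sum runs over subsets $I$ and integers $l\ge0$, and $x_{I^c}$ denotes the variables outside $I$. Each term shifts at most $m$ variables, by $q^{\pm1}$.

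### 3.2 Main result

**Theorem 3.1.** *For every partition $\lambda$, with $r=\lambda_1$,*
$$J_\lambda=B^+_{\lambda_1'}(1)\,B^+_{\lambda_2'}(q)\cdots B^+_{\lambda_r'}(q^{r-1})\cdot1.\tag{3.2}$$

**Corollary 3.2.** *The coefficients of $J_\lambda$ belong to $\mathbb Z[q,t,a,b,c,d]$.*

There is also a closed form, in which the operators commute. A tilde will indicate that $a$ is replaced by $\tilde a=qa/t$. Put
$$G(\tau)=\prod_{i=1}^n\frac{(\tilde ax_i^{\pm1};q)_\infty}{(a\tau x_i^{\pm1};q)_\infty},\qquad z_j=q^{j-1}t^{n-\lambda_j'}.$$
Note that $\Delta=G(1)\tilde\Delta$.

**Theorem 3.3.** *We have*
$$(-t/a)^{nr}\,G(1)^{-1}\,\tilde{\mathcal E}(z_1)\cdots\tilde{\mathcal E}(z_r)\,G(q^r)=\gamma_\lambda J_\lambda,\tag{3.3}$$
*where* $\displaystyle\gamma_\lambda=\prod_{j=1}^r\Bigl[q^{-(j-1)\lambda_j'}\prod_{i=\lambda_j'+1}^nC(q^{j-1}t^{n-i})\Bigr]$.

For the CS model, let $\tilde\xi_i$ and $\tilde\rho_i$ be formed with $k_1+1-\beta$ in place of $k_1$. Put $Z=\prod_i(2-x_i-x_i^{-1})$ and $u_j=j-1+\tilde\rho_{\lambda_j'}$.

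**Corollary 3.4.** *The excited states $\psi_0P_\lambda$ are given by*
$$(-1)^{nr}Z^{1-\beta}\prod_{j=1}^r\prod_{i=1}^n\bigl(\tilde\xi_i^{\,2}-u_j^2\bigr)\,Z^{r+\beta-1}=\gamma^0_\lambda h_\lambda P_\lambda,\tag{3.4}$$
*where*
$$h_\lambda=\prod_{(i,j)\in\lambda}\bigl(\lambda_i-j+\beta(\lambda_j'-i+1)\bigr)\bigl(\lambda_i+j-1+k_1+2k_2+\beta(2n-\lambda_j'-i)\bigr),$$
$$\gamma^0_\lambda=\prod_{j=1}^r\prod_{i=\lambda_j'+1}^n4\bigl(j-1+\beta(n+1-i)\bigr)\bigl(j-\tfrac12+k_1+k_2+\beta(n-i)\bigr).$$
*The coefficients of $h_\lambda P_\lambda$ belong to $\mathbb Z[\beta,k_1,k_2+\frac12]$.*

### 3.3 Raising operators and other root systems

The intermediate polynomials in (3.2) are in general not Koornwinder polynomials. One can stay within the family by shifting $a,b,c,d$.

**Theorem 3.5.** *If $\ell(\lambda)\le m\le n$, then*
$$\mathcal E(qt^{n-m-1})\,\mathcal E(q^2t^{n-m-1})\,e_{n-m}(x;a)\,D^+K^\sharp_\lambda\doteq K_{\lambda+1^m},$$
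$$D^-e_{n-m}(x;a)\,K_{\lambda+1^m}\doteq K^\sharp_\lambda.$$

If the couplings are held fixed, the answer is the same for all root systems. Take a dominant $\omega\ne0$ in $\Pi$ and a regular dominant $\eta$ in $\hat\Pi$. Let $B_\omega(u)=D_{f_u}\circ m_\omega$, where
$$f_u=\prod_{w_0\omega\le\nu<\omega}\ \prod_{w\in W}\bigl(1-u\,q^{-(\nu+\varrho)\cdot\eta}e^{w\eta}\bigr).$$

**Theorem 3.6.** (i) *For every dominant $\lambda$, $B_\omega(q^{-\lambda\cdot\eta})M_\lambda\doteq M_{\lambda+\omega}$.*

(ii) *No single difference operator $B$ satisfies $BM_\lambda\doteq M_{\lambda+\omega}$ for all dominant $\lambda$. In the Koornwinder case with $\omega=1^m$, this is impossible even if one only requires it for $\ell(\lambda)\le m$.*

### 3.4 Remarks

**3.4.1** As an example, take $n=1$, $b=c=d=0$ and $X=x+x^{-1}$. Then
$$B_1^+(q)\cdot1=q(1-t)(X-qa)+t(1-q)/a,$$
$$B_1^+(1)B_1^+(q)\cdot1=(1-t)(1-qt)\bigl[(X-a)(X-qa)-(1-q)\bigr].$$
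The bracket is the continuous big $q$-Hermite polynomial of degree 2.

**3.4.2** The component of top degree of $K_\lambda$ is the Macdonald polynomial of type $A$ [14]. For $d=0$, $c_\lambda$ is Macdonald's constant, and the top-degree part of $\tau^{-m}B_m^+(\tau)$ is free of $\tau$. Theorem 3.1 then reduces to a Rodrigues formula of the kind found in [2, 3], whose Jack limit is the subject of [1]. There is no conflict with Theorem 3.6(ii), since in type $A$ the centre of mass supplies the extra parameter.

**3.4.3** The factors of (2.1) that contain $abcd$ are coprime to the right-hand side of (2.2). None of them can therefore be omitted in Corollary 3.2. The other factors are those used in type $A$.

**3.4.4** The orthogonality argument of subsection 4.3 is modelled on the classical proof of Rodrigues' formula. Theorems 3.5 and 3.6(i) use the device of multiplying and then removing unwanted terms with commuting operators, which appears in type $A$ in [2, 18].

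## 4. Proofs

### 4.1 Outline

Introduce the $n$-variable operator
$$\mathcal O_n(\tau,z)=(-t/a)^n\,G(\tau)^{-1}\,\tilde{\mathcal E}(z)\,G(q\tau).$$
The left-hand side of (3.3) is $F_1$, where
$$F_{r+1}=1,\qquad F_j=\mathcal O_n(q^{j-1},z_j)F_{j+1}.$$
Let $V_m(\sigma)$ be the span of the $P^*_\mu(x;\sigma)$ with $\ell(\mu)\le m$. Theorems 3.1 and 3.3 will follow from two propositions and one evaluation.

**Proposition 4.1.** *On $V_m(\sigma)$, for any $\sigma$,*
$$\mathcal O_n(\tau,\tau t^{n-m})=\tau^{-m}\,C_{m+1}\cdots C_n\,B_m^+(\tau).$$

**Proposition 4.2.** *We have $F_j\in V_{\lambda_j'}(aq^{j-1})$ for all $j$, and $F_1$ is a multiple of $K_\lambda$.*

Several steps below assert that certain rational functions of the parameters vanish. It suffices to check these in the *polynomial case*:
$$0<q<1,\qquad t=q^N,\qquad\tau=q^{j-1}\qquad(N,j=1,2,\dots),$$
with $\tilde a,b,c,d$ generic in $(0,1)$. Indeed, these values are Zariski dense, and $K_\mu$, $\tilde K_\mu$, $P^*_\mu$ are regular there. In this case, with $h=N+j-2$,
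$$a\tau=\tilde aq^h,\qquad t\tau=q^{h+1},\qquad G(\tau)=\prod_i(\tilde ax_i^{\pm1};q)_h.\tag{4.1}$$

### 4.2 Proof of Proposition 4.1

**Lemma 4.3.** *If $|I|>\ell(\mu)$, then $\mathcal D_I[p]P^*_\mu=0$. In particular $\mathcal D_I[p]\cdot1=0$ for $I\ne\varnothing$.*

*Proof.* Let $D_I^-$ be $D^-$ acting on the variables in $I$. Comparing the definitions term by term, we find for a polynomial $f$ that
$$\delta_{I,\epsilon}f=\prod_{i\in I}\frac{1-qy_i^2}{q^{1/2}y_i}\ (D_I^-f)\Big|_{x_i\to q^{1/2}y_i,\ i\in I}.$$
Now apply (I3) and (I4). ∎

Put
$$\mathcal V_{J,\epsilon}[p]=\prod_{j\in J}\frac{p(y_j)}{(1-y_j^2)(1-qy_j^2)}\prod_{j<j'\in J}v(y_jy_{j'})v(qy_jy_{j'})\prod_{j\in J,\,k\notin J}v(y_jx_k)v(y_j/x_k).$$

**Lemma 4.4.** *Let $w_0,w_1,\dots$ be invariant rational functions, $w_k$ having $k$ variables. There is a sequence $U_0,U_1,\dots$ of the same kind such that, for all $n$,*
$$\sum_Iw_{n-|I|}(x_{I^c})\,\mathcal D_I[p]=\sum_{J,\epsilon}\mathcal V_{J,\epsilon}[p]\,U_{n-|J|}(x_{J^c})\,T^{\epsilon J}.\tag{4.2}$$
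*Every sequence $(U_k)$ arises in this way, and $w_k$ is the image of $1$ under the $k$-variable operator (4.2).*

*Proof.* Write $I=J\sqcup L$ as in the definition of $\delta_{I,\epsilon}$. For $j\in J$ and $l\in L$, the product $v(y_jy_l)v(y_j/y_l)$ does not depend on $\epsilon_l$. The factors involving an index of $J$ therefore make up $\mathcal V_{J,\epsilon}[p]$.

The remaining factors, summed over $L$ and its signs, give the shift-free term of the left-hand side formed in the variables $x_{J^c}$. Call it $U_{n-|J|}$. Since $U_k-w_k$ involves only $w_0,\dots,w_{k-1}$, the correspondence can be inverted. The last assertion follows from Lemma 4.3. ∎

By (2.4), $\tilde{\mathcal E}(z)$ has the form (4.2), with $p=\tilde p_0$ and with constants $w_k$ that do not depend on $n$. Let $\tilde U_k$ be the corresponding functions. They stay bounded when a variable tends to $0$ or $\infty$.

If $g_\tau$ is the one-variable factor of $G(\tau)$, then
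$$\frac{g_{q\tau}(x)}{g_\tau(x)}=(1-a\tau x)(1-a\tau/x),\qquad\frac{g_{q\tau}(qy)}{g_\tau(y)}=\frac{(1-a/(ty))(1-a\tau y)(1-qa\tau y)}{1-\tilde ay}.$$
Hence
$$\mathcal O_n(\tau,z)=\sum_{J,\epsilon}\mathcal V_{J,\epsilon}[p_\tau]\ \tilde U_{n-|J|}(x_{J^c})\prod_{k\notin J}\Bigl[-\frac ta(1-a\tau x_k)(1-a\tau/x_k)\Bigr]T^{\epsilon J}.\tag{4.3}$$

**Lemma 4.5.** *The operator $\mathcal O_n(\tau,z)$ maps polynomials to polynomials, and*
$$\bigl(\mathcal O_n(\tau,z)f\bigr)\big|_{x_n=a\tau}=C(\tau)\,\mathcal O_{n-1}(t\tau,z)\bigl(f|_{x_n=qa\tau}\bigr).\tag{4.4}$$

*Proof.* By (4.3), the denominator of $\mathcal O_nf$ divides a fixed product of binomials $1-x^\alpha$ and $1-qx^\alpha$. In the polynomial case, $G(\tau)\,\mathcal O_nf$ is a polynomial by (2.5), and $G(\tau)$ is coprime to these binomials. So $\mathcal O_nf$ is a polynomial in that case, and therefore in general.

Now put $x_n=a\tau$ in (4.3). The terms with $n\notin J$ vanish. So do those with $\epsilon_n=-1$, because $p_\tau(1/(a\tau))=0$. In the other terms we use
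$$\frac{p_\tau(a\tau)}{(1-a^2\tau^2)(1-qa^2\tau^2)}=C(\tau),\qquad v(a\tau y)\,v(qa\tau y)\,p_\tau(y)=p_{t\tau}(y),$$
and $v(a\tau x)(1-a\tau x)=1-at\tau x$ for $x=x_k^{\pm1}$, $k\notin J$. This gives (4.4). ∎

**Lemma 4.6.** *With $A(\tau)=(1-t\tau/z)(1-abcd\,z\tau)$,*
$$\mathcal O_k(\tau,z)\cdot1=\sum_{l=0}^k\ \prod_{s=0}^{k-l-1}C(\tau t^s)\prod_{s=k-l}^{k-1}A(\tau t^s)\ e_l(x;a\tau).\tag{4.5}$$

*Proof.* The coefficients in (4.3) are $O(x_i)$ as $x_i\to\infty$. The left-hand side of (4.5) is thus a polynomial of degree at most one in each variable, say $\sum_l\kappa_{k,l}(\tau)e_l(x;a\tau)$. Putting $x_k=a\tau$ and using (4.4), we get
$$\kappa_{k,l}(\tau)=C(\tau)\,\kappa_{k-1,l}(t\tau)\qquad(l<k).$$

It remains to find $\kappa_{k,k}$. In the polynomial case, $G(q\tau)$ has the leading monomial $m_{(h+1)^k}$, and the leading coefficient of $G(q\tau)/G(\tau)$ is $(-a\tau)^k$. By (2.5) and (4.1),
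$$\kappa_{k,k}(\tau)=(t\tau)^k\prod_{s=0}^{k-1}(t\tau)^{-1}(1-abcd\,z\tau t^s)(1-\tau t^{s+1}/z)=\prod_{s=0}^{k-1}A(\tau t^s).$$
Induction on $k$ completes the proof. ∎

Apply Lemma 4.4 to (4.3), with the $w_k$ given by (4.5). For $z=\tau t^{n-m}$ we have $A(\tau t^{n-i})=A_i$, so that
$$\mathcal O_n(\tau,\tau t^{n-m})=\sum_{|I|+l\le n}\ \prod_{i=|I|+1}^{|I|+l}A_i\prod_{i=|I|+l+1}^{n}C_i\ \ e_l(x_{I^c};a\tau)\,\mathcal D_I[p_\tau].$$
The terms with $|I|>m$ annihilate $V_m(\sigma)$ by Lemma 4.3. The terms with $|I|\le m<|I|+l$ contain $A_{m+1}=0$. Every remaining term contains $C_{m+1}\cdots C_n$, and comparison with (3.1) proves Proposition 4.1. ∎

### 4.3 Proof of Proposition 4.2

**Lemma 4.7.** *If $\ell(\mu)\le m$, then $f=\mathcal O_n(\tau,\tau t^{n-m})P^*_\mu(x;qa\tau)$ is a combination of the $P^*_\nu(x;a\tau)$ with $\nu\subset\mu+1^m$.*

*Proof.* We work in the polynomial case. By (I2) and (4.1),
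$$G(q\tau)P^*_\mu(x;qa\tau)\doteq P^*_{\mu+(h+1)^n}(x;\tilde a).$$
By (I1), this is a combination of the $\tilde K_\nu$ with $\nu\subset\mu+(h+1)^n$.

Suppose $m<n$. Since $z=\tau t^{n-m}=q^{h+1}t^{n-m-1}$, formula (2.5) shows that $\tilde{\mathcal E}(z)$ annihilates $\tilde K_\nu$ when $\nu_{m+1}=h+1$. The surviving $\nu$ thus satisfy $\nu\subset\mu+1^m+h^n$. For $m=n$ this inclusion holds from the start.

By (I1) again, $G(\tau)f$ is a combination of the $P^*_\nu(x;\tilde a)$ with $\nu\subset\mu+1^m+h^n$. On the other hand, $f$ is a polynomial by Lemma 4.5, and (I2) gives
$$G(\tau)P^*_\nu(x;a\tau)\doteq P^*_{\nu+h^n}(x;\tilde a).$$
Expanding $f$ in the $P^*_\nu(x;a\tau)$ and comparing the two expansions proves the lemma. ∎

Let $\lambda^{(j)}$ be $\lambda$ with its first $j-1$ columns removed. By Lemma 4.7 and descending induction, $F_j$ is a combination of the $P^*_\nu(x;aq^{j-1})$ with $\nu\subset\lambda^{(j)}$. This gives the first assertion of the proposition. It also shows that $F_1$ involves only the $m_\mu$ with $\mu\le\lambda$.

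**Lemma 4.8.** *The operator $\mathcal Q=\tilde{\mathcal E}(z_1)\cdots\tilde{\mathcal E}(z_r)$ annihilates $m_\mu$ for every $\mu<\lambda$.*

*Proof.* The polynomial $m_\mu$ is a combination of the $\tilde K_\nu$ with $\nu<\lambda$, and such a $\nu$ does not contain $\lambda$. Let $j$ be the first index with $\nu_j'<\lambda_j'$, and put $i=\lambda_j'$. Then $\nu_i\le j-1$. If $j>1$, we also have $\nu'_{j-1}\ge\lambda'_{j-1}\ge i$, so that $\nu_i\ge j-1$. Thus $\nu_i=j-1$, which means $z_j=q^{\nu_i}t^{n-i}$. By (2.5), $\tilde{\mathcal E}(z_j)\tilde K_\nu=0$. ∎

In the polynomial case $G(q^r)$ is a polynomial. The operator $\mathcal Q$ is diagonal on the orthogonal basis $\tilde K_\nu$, and hence symmetric for the weight $\tilde\Delta$. For $\mu<\lambda$, therefore,
$$\int F_1\,m_\mu\,\Delta\ \doteq\int\bigl(\mathcal QG(q^r)\bigr)\,m_\mu\,\tilde\Delta=\int G(q^r)\,(\mathcal Qm_\mu)\,\tilde\Delta=0.$$
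Together with the triangularity of $F_1$, this shows that $F_1$ is a multiple of $K_\lambda$. The conclusion extends to generic parameters by density. ∎

### 4.4 The normalization

Write $t^\delta=(t^{n-1},\dots,t,1)$. Using (4.4) $n$ times, we obtain
$$\bigl(\mathcal O_n(\tau,z)f\bigr)(a\tau t^\delta)=\prod_{i=1}^nC(\tau t^{n-i})\ f(qa\tau t^\delta).$$
Consequently
$$F_1(at^\delta)=\prod_{j=1}^r\prod_{i=1}^nC(q^{j-1}t^{n-i}).$$
Comparison with (2.2) gives $F_1=\gamma_\lambda J_\lambda$, which is Theorem 3.3.

Since $\lambda'_{j+1}\le\lambda_j'$, Proposition 4.2 shows that $F_{j+1}\in V_{\lambda_j'}(aq^j)$. By Proposition 4.1, we may then replace $\mathcal O_n(q^{j-1},z_j)$ at each step by $B^+_{\lambda_j'}(q^{j-1})$ times the $j$-th factor of $\gamma_\lambda$. Cancelling $\gamma_\lambda$ yields Theorem 3.1. ∎

### 4.5 Proof of the corollaries

*Corollary 3.2.* Let $\mathcal R=\mathbb Z[q^{\pm1},t^{\pm1},a^{\pm1},b,c,d]$. The coefficients of $B_m^+(q^{j-1})$ are elements of $\mathcal R[x^{\pm1}]$ divided by products of binomials $1-x^\alpha$ and $1-qx^\alpha$. Each intermediate function in (3.2) is a polynomial, being a multiple of some $F_j$. Exact division by such binomials does not lead out of $\mathcal R[x^{\pm1}]$, so by induction $J_\lambda$ has coefficients in $\mathcal R$.

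These coefficients are bounded on $(0,\frac12)^6$, by subsection 2.2. They can therefore contain no negative power of $q$, $t$ or $a$. ∎

*Corollary 3.4.* Take $\beta=N$ a positive integer and the $g_i$ large, and let $q\to1$ along (2.3). Then $G(q^j)\to Z^{j+\beta-1}$, and all the functions in (3.3) lie in a fixed finite-dimensional space of polynomials. The $\tilde K_\nu$ tend to the Jacobi polynomials with coupling $k_1+1-\beta$. By (2.5), on this space,
$$(1-q)^{-2n}\tilde{\mathcal E}(z_j)\to\prod_i\bigl(\tilde\xi_i^{\,2}-u_j^2\bigr).$$
Moreover $(1-q)^{-2|\lambda|}c_\lambda\to h_\lambda$ and $(1-q)^{-2(nr-|\lambda|)}\gamma_\lambda\to\gamma_\lambda^0$. This gives (3.4) for a Zariski dense set of couplings. Both sides are rational in the couplings, so (3.4) holds in general.

Next, expand a coefficient of $J_\lambda$ in powers of
$$1-q,\quad1-t,\quad1-a,\quad1+b,\quad1-c,\quad1+d.$$
The expansion has integer coefficients by Corollary 3.2. Along (2.3), these six quantities are asymptotic to $(1-q)(1,\beta,g_0,g_1,g_2,g_3)$. Since $(1-q)^{-2|\lambda|}J_\lambda\to h_\lambda P_\lambda$ for an open set of such directions, the expansion has no terms of degree below $2|\lambda|$. The limit is then its part of degree $2|\lambda|$, which is an integer polynomial in $\beta$ and the $g_i$. Putting $g_2=g_3=0$ gives the last assertion. ∎

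### 4.6 Proof of Theorems 3.5 and 3.6

*Theorem 3.5.* For $m=n$ this follows from (2.5) and (2.6), so let $m<n$. By (2.6), $D^+K^\sharp_\lambda\doteq K_{\lambda+1^n}$. By the Pieri rule, $e_{n-m}K_{\lambda+1^n}$ involves only $K_\nu$ with $\nu_{m+1}\in\{0,1,2\}$.

The value $\nu_{m+1}=0$ requires that all the last $n-m$ parts be lowered. It therefore occurs only for $\nu=\lambda+1^m$, and that term is present. By (2.5), the two operators $\mathcal E$ annihilate the other terms and multiply this one by a nonzero constant.

In the same way, the only term of $e_{n-m}K_{\lambda+1^m}$ with $\nu_n>0$ is $K_{\lambda+1^n}$. The second formula then follows from (2.6). ∎

*Theorem 3.6(i).* Triangularity shows that $m_\omega M_\lambda$ contains $M_{\lambda+\omega}$, and otherwise only $M_{\lambda+\nu}$ with $\nu<\omega$. The adjoint of multiplication by $m_\omega$ is multiplication by $m_{-w_0\omega}$, so these $\nu$ also satisfy $\nu\ge w_0\omega$.

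For $u=q^{-\lambda\cdot\eta}$, the factor of $f_u$ indexed by $\nu$ and $w=1$ vanishes at $\lambda+\nu+\varrho$. No factor vanishes at $\lambda+\omega+\varrho$. For $w=1$ this is because $(\omega-\nu)\cdot\eta>0$. For $w\ne1$ it is because $\varrho\cdot(w\eta-\eta)$ is a nonconstant function of the generic couplings. ∎

*Theorem 3.6(ii).* Suppose that $B=\sum_\zeta b_\zeta T^\zeta$ satisfies $BM_\lambda=\kappa_\lambda M_{\lambda+\omega}$, with $\kappa_\lambda\ne0$, for all $\lambda$ under consideration. Let $\Sigma$ be the Zariski closure of the points $\lambda+\varrho$ in the torus on which the $\hat M_\mu$ are defined. In the first case $\Sigma$ is the whole torus, and we put $W'=W$. In the second case $\Sigma$ is obtained by fixing the last $n-m$ coordinates, and $W'$ is the group of inversions of the first $m$. In both cases $W'$ preserves $\Sigma$, and the vectors $\omega-w\omega$, $w\in W'$, span its directions.

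Call $\mu$ admissible if all the $\mu+\zeta$ are dominant, $\mu$ itself included, and the $b_\zeta$ are regular at $\mu+\hat\varrho$. The points $\mu+\hat\varrho$ with $\mu$ admissible are Zariski dense. Evaluating the hypothesis at such a point and using (2.7), we get
$$\phi_\mu(\lambda+\varrho)=\kappa_\lambda\hat M_\mu(\lambda+\omega+\varrho),\qquad\phi_\mu=\sum_\zeta b_\zeta(\mu+\hat\varrho)\hat M_{\mu+\zeta}.$$

Take two admissible elements $\mu_1,\mu_2$. The quotient $g=\hat M_{\mu_1}/\hat M_{\mu_2}$ is a rational function on $\Sigma$ with $g(\varrho)=1$, and $g(s+\omega)=\phi_{\mu_1}(s)/\phi_{\mu_2}(s)$ on $\Sigma$. Both $g(s)$ and $g(s+\omega)$ are thus $W'$-invariant, so $g$ has all the periods $\omega-w\omega$. As $q$ is not a root of unity, this forces $g=1$ on $\Sigma$.

By (2.7), the equality $g(\omega+\varrho)=1$ means that $M_\omega(\mu_1+\hat\varrho)=M_\omega(\mu_2+\hat\varrho)$. Hence $M_\omega$ is constant on a Zariski dense set, which is absurd. ∎

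## 5. Conclusion

For the classical root systems, the construction of [1] now has a counterpart with explicit operators, an exact normalization and integral coefficients. For a general root system, Theorem 3.6 shows that raising operators at fixed couplings must depend on the state they act on, and that dependence through a single number suffices.

Two questions are left open. The operators of Theorem 3.6 have high order, and we have not obtained an analogue of (2.1) for the exceptional root systems. We have also proved integrality only. It would be interesting to know whether $h_\lambda P_\lambda$ has a positivity property like the one that Knop and Sahi [19] established for the Jack polynomials.
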